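\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\fN{{\mathfrak N}}
\def\fS{{\mathfrak S}}
\def\LL{{\mathcal L}}
\def\ffi{\varphi}
\def\d{\,\mathrm{d}}
\newcommand{\norm}[1]{\left\|#1\right\|}

\newenvironment{remark}{\vskip3pt\noindent\textit{Remark}\,:\ }{\vskip3pt}
\newenvironment{definition}{\vskip3pt\noindent\textbf{Definition.}\ }{\vskip3pt}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Weak-$L^1$ characterization of Poisson integrals]{Weak-$L^1$ characterization of Poisson integrals on Lie groups, manifolds and arbitrary domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we recognize Poisson integrals from their size alone, with no hypothesis on the boundary. On any Riemannian manifold with a Green function, we show that a subharmonic function has a positive harmonic majorant as soon as its quotient by the Green function is in a natural weak-$L^1$ space. The converse holds if and only if Hardy's inequality does. This determines the exact range of validity of a theorem proved by Sj\"ogren for smooth domains. When the Green function vanishes at infinity, the norm of the harmonic Hardy space $h^p$, $1<p<\infty$, is shown to be equal to a weak-$L^p$ norm. Finally, we obtain a weak-$L^1$ characterization for every coercive left-invariant H\"ormander operator on a connected Lie group, and make it explicit on $NA$ groups of any rank.
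\end{abstract}

\keywords{Poisson integrals, weak-$L^1$ estimates, harmonic majorants, Hardy's inequality, solvable Lie groups}

\maketitle
\tableofcontents

\section{Introduction}

Our purpose is to decide, from the size of a harmonic function only, whether it is the Poisson integral of a measure. Let us first describe the answer in a bounded smooth domain $\Omega\subset\R^n$, where it is due to Sj\"ogren \cite{Sj1}. Write $\delta$ for the distance to the boundary. A subharmonic function $u$ is then the difference of the Poisson integral of a measure and a Green potential if and only if
\begin{equation}\label{eq:sj}
\sup_{t>0}\ t\,\bigl|\{x\in\Omega:\ |u(x)|>t\,\delta(x)\}\bigr|<\infty .
\end{equation}
Thus the usual control of $u$ on each of a family of surfaces can be replaced by a single condition on volumes.

Related results are known for more general kernels on the half-space \cite{Sj3} and for eigenfunctions on symmetric spaces \cite{Sj2,LR}. On one-dimensional solvable extensions of homogeneous groups, Damek, Dziuba\'nski, Jaming and P\'erez-Esteva \cite{DDJP} found which distributions have a Poisson integral. Under a restriction on the decay of the kernel, they also proved an estimate of type \eqref{eq:sj} for Poisson integrals of measures, but not its converse. In all these situations the boundary is explicit and the Poisson kernel is known with precision. Such information is not available on a rough domain or on a general manifold or Lie group.

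We show here that it is not needed. Let $M$ be any Riemannian manifold with a Green function. Denote by $g$ that function with its pole smoothed out, and by $\varrho(x)$ a radius up to which the geometry near $x$ is controlled. One may take $\varrho=\delta$ in a domain, and $\varrho$ constant on a complete manifold with Ricci curvature bounded below. Poisson integrals are understood on the Martin boundary. The substitute for \eqref{eq:sj} is
\begin{equation}\label{eq:sjg}
u/g\in L^{1,\infty}(g^2\varrho^{-2}\d x).
\end{equation}
Our main result, Theorem \ref{th:main}, states that this condition is \emph{always} sufficient, and that it is necessary \emph{exactly} when Hardy's inequality
$$
\int_M\ffi^2\varrho^{-2}\d x\le A\int_M|\nabla\ffi|^2\d x
$$
holds. Sj\"ogren's theorem is therefore true in every domain with the capacity density condition and on every symmetric space of non-compact type. On a normal covering of a closed manifold, it characterizes the non-amenability of the deck group.

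With the measure $|\nabla g_o|^2\d x$, where $g_o$ is the Green function with pole $o$, estimates turn into identities. If $g_o$ vanishes at infinity, $u$ is harmonic and $1<p<\infty$, then (Theorem \ref{th:iso})
$$
\norm{u}_{h^p}^p=\sup_{t>0}\ t\int_{\{|u|^p>tg_o\}}|\nabla g_o|^2\d x .
$$

We then turn to left-invariant H\"ormander operators, which need be neither elliptic nor symmetric. Theorem \ref{th:lie} gives a weak-$L^1$ characterization for all coercive ones, on all connected Lie groups. It leads to explicit descriptions of the Poisson integrals of finite measures and of $L^p$ functions on $NA$ groups of any rank. For the operators of \cite{DDJP}, we get both directions, with no restriction on the decay exponent. We also show that the weak-$L^1$ asymptotics detect the local dimension of the boundary measure.

The main difficulty is to produce a harmonic majorant without looking at the boundary. We cover the set $\{u\ge tg\}$ by small balls and put on them a potential that exceeds $tg$. Condition \eqref{eq:sjg} bounds this potential at a base point, uniformly in $t$. It need not majorize $u$ on the set that was covered, but the maximum principle shows that it does so everywhere else. As $t\to\infty$ the balls leave every compact set, and the potentials converge to a harmonic majorant.

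Several ingredients are borrowed. The use of Hardy's inequality to bound the measure $g^2\delta^{-2}\d x$ by a Green energy is due to Aikawa \cite{Ai}, after Ancona \cite{An}. For domains with the capacity density condition, this is in essence the necessity of \eqref{eq:sjg}. The way back from capacities to Hardy's inequality is Maz'ya's truncation argument \cite{Ma}; see \cite{QV} for the link between capacities and weak-type bounds. Mean value inequalities with exponent below $1$ go back to Hardy--Littlewood and Fefferman--Stein \cite{FS}. The idea of recovering a norm from the tail of a supremum has a counterpart for martingales \cite{AGY}.

The plan is the following. Section \ref{sec:back} collects the facts we need from potential theory, and Section \ref{sec:maj} constructs harmonic majorants. Section \ref{sec:riem} deals with manifolds and domains. We end with Lie groups in Section \ref{sec:lie}.

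\section{Background and preliminary results}\label{sec:back}

\subsection{Operators, potentials and harmonic majorants}

We work on a connected manifold $M$, with a measure $\mathrm{d}x$ and an operator $\LL$, in one of two settings.

\begin{itemize}
\item[(R)] $M$ is a Riemannian manifold of dimension $n\ge2$, not necessarily complete, that has a Green function. Here $\mathrm{d}x$ is the volume and $\LL=\Delta$.
\item[(L)] $M$ is a Lie group, $\mathrm{d}x$ is a right Haar measure and $\LL=\sum_{j=1}^kY_j^2+Y$. The vector fields are left-invariant and $Y_1,\dots,Y_k$ generate the Lie algebra. We assume that $\LL$ is \emph{coercive}: the equation $\LL\psi=-\epsilon\psi$ has a positive solution for some $\epsilon>0$.
\end{itemize}

In both cases, the solutions of $\LL u=0$ are smooth and form a Brelot harmonic space (see \cite{Bo} for (L)). We may thus use Harnack's inequality, the maximum principle and the elementary properties of superharmonic functions \cite{CC}. A \emph{potential} is a non-negative superharmonic function whose subharmonic minorants are all $\le0$.

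We write $G$ for the Green operator. If $\ffi\in C_c^\infty(M)$ is non-negative and non-zero, then $G\ffi$ is a smooth positive potential and $\LL G\ffi=-\ffi$. In case (L), $G$ commutes with left translations.

In case (R), $G$ is symmetric and every potential is of the form $w=G\mu$ with $\mu$ a positive measure. If $\int w\d\mu<\infty$, then $w$ is a limit of test functions, almost everywhere and in Dirichlet norm. Moreover
\begin{equation}\label{eq:energy}
\int|\nabla w|^2\d x=\int w\d\mu,\qquad\int\nabla w\cdot\nabla\chi\d x=\int\chi\d\mu
\end{equation}
for all compactly supported Lipschitz functions $\chi$; see \cite[Section 2.2]{FOT}.

The letter $v$ will denote a non-negative subharmonic function, assumed to be continuous in case (L). Its least harmonic majorant is $h_v$, with $h_v\equiv+\infty$ if there is none. A harmonic function $u$ belongs to $h^p$, $1\le p<\infty$, if $|u|^p$ has a harmonic majorant. Given a base point $o$, one sets $\norm{u}_{h^p}^p=h_{|u|^p}(o)$. The elements of $h^1$ are the differences of positive harmonic functions, that is, the Poisson--Martin integrals of finite signed measures. Finally,
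$$
\norm{f}_{L^{1,\infty}(\nu)}=\sup_{t>0}\,t\,\nu(|f|>t).
$$

\subsection{Whitney coverings}

\begin{definition}
In case (R), a \emph{scale} is a $1$-Lipschitz function $\varrho:M\to(0,\infty)$ such that, for each $x$, the balls $B(x,r)$ with $r<\varrho(x)$ are relatively compact and $\mathrm{Ric}\ge-(n-1)\varrho(x)^{-2}$ on them.
\end{definition}

Every manifold has a scale, for instance the supremum of the radii $r\le1$ for which $B(x,r)$ is relatively compact with $\mathrm{Ric}\ge-(n-1)r^{-2}$ on it. We fix one and set $V=\varrho^{-2}$. In case (L), we set $V=1$.

\begin{lemma}\label{lem:cover}
There are relatively compact open sets $B_i\subset B_i^*$ and a constant $K$ such that:
\begin{enumerate}
\item[(i)] the $B_i$ cover $M$, the family $(B_i^*)$ is locally finite, and each point lies in at most $K$ of the $B_i^*$;
\item[(ii)] there is $\ffi_i\in C_c^\infty(B_i^*)$ with $0\le\ffi_i\le V$ and $G\ffi_i\ge1/K$ on $B_i$;
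\item[(iii)] for every $v$, $\displaystyle\ \sup_{B_i}v^{1/2}\le\frac{K}{|B_i^*|}\int_{B_i^*}v^{1/2}\d x$.
\end{enumerate}
In case {\rm(R)}, $K$ depends only on $n$.
\end{lemma}

\begin{proof}
\emph{Case} (R). Take a maximal disjoint family of balls $B(x_i,r_i/5)$, where $r_i=\varrho(x_i)/20$. Put $B_i=B(x_i,r_i)$ and $B_i^*=B(x_i,3r_i)$. As $\varrho$ is $1$-Lipschitz, the $B_i$ cover $M$. By the Bishop--Gromov inequality, each ball $B(x,\varrho(x)/100)$ meets at most $C_n$ of the balls $B(x_i,4r_i)$. This gives (i).

Choose $\ffi_i\in C_c^\infty(B_i^*)$ with values in $[0,\frac12\varrho(x_i)^{-2}]$ and equal to $\frac12\varrho(x_i)^{-2}$ on $B(x_i,2r_i)$. Then $\ffi_i\le V$. By Laplacian comparison, $\theta=(4r_i^2-d(x_i,\cdot)^2)^+$ satisfies $\Delta\theta\ge-C_nr_i^2\ffi_i$ in the sense of distributions. So $\theta-C_nr_i^2G\ffi_i$ is subharmonic. It is non-positive outside a compact set, hence everywhere, and (ii) follows. Property (iii) is the mean value inequality of Li and Schoen \cite{LS} with exponent $1/2$.

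\emph{Case} (L). Let $B(r)$, $r\le3$, be the coordinate balls of a chart centred at the identity $e$. Choose a symmetric neighbourhood $U$ of $e$ with $U^2\subset B(1)$, and a maximal disjoint family $(x_iU)$. The sets $B_i=x_iB(1)$ and $B_i^*=x_iB(2)$ satisfy (i). The translates of one bump function give (ii).

By invariance, it is enough to prove (iii) for $B(1)\subset B(2)$. After convolving on the left and adding a small constant, we may suppose $v$ smooth and positive, with $\LL v\ge0$. Write $\nabla=(Y_1,\dots,Y_k)$, and recall that left-invariant fields are skew-adjoint for $\mathrm{d}x$. Integrating $\theta^2v^{q-1}\LL v\ge0$ by parts gives, for $q\ge2$ and $\theta\in C_c^\infty(B(2))$,
$$
\int\theta^2|\nabla v^{q/2}|^2\d x\le\int\bigl(4|\nabla\theta|^2+|Y(\theta^2)|\bigr)v^q\d x.
$$
H\"ormander's subelliptic estimate \cite{Ho} yields an exponent $q_0>2$ such that $\norm{F}_{q_0}\le C(\norm{\nabla F}_2+\norm{F}_2)$ for $F\in C_c^\infty(B(2))$. Moser's iteration then gives, for $1\le r<R\le2$,
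$$
\sup_{B(r)}v\le\frac{C}{(R-r)^{\kappa}}\norm{v}_{L^2(B(R))}
\le\frac{C}{(R-r)^{\kappa}}\Bigl(\sup_{B(R)}v\Bigr)^{3/4}\Bigl(\int_{B(2)}v^{1/2}\d x\Bigr)^{1/2}
$$
with constants $C,\kappa$ independent of $v$. Iterating this inequality along the radii $2-2^{-j}$ proves (iii).
\end{proof}

\begin{definition}
A positive continuous function $F$ is \emph{slowly varying}, with constant $K'$, if $\sup_{B_i^*}F\le K'\inf_{B_i^*}F$ for all but finitely many $i$.
\end{definition}

The function $V$ is slowly varying. So is any positive continuous function that is harmonic outside a compact set, by Harnack's inequality. In case (R), the constants depend only on $n$ \cite{CY}.

\section{Harmonic majorants of functions in weak $L^1$}\label{sec:maj}

In this section, $\sigma$ is a non-zero positive Radon measure, which plays the role of a base point. We assume that there is a slowly varying function $m$ such that
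\begin{equation}\label{eq:m}
\int G\ffi\d\sigma=\int\ffi\,m\d x\qquad\text{for all non-negative }\ffi\in C_c^\infty(M).
\end{equation}
We also fix a slowly varying function $\psi$ and put
$$
\mathrm{d}\nu=\psi\,m\,V\d x,\qquad E_t=\{v\ge t\psi\},\qquad I_t=\{i:\ B_i\cap E_t\ne\emptyset\}.
$$
The set $E_t$ is closed. Since $v/\psi$ is locally bounded, a given index does not belong to $I_t$ when $t$ is large.

The first lemma is the key to the construction. Observe that $s$ is not required to majorize $v$ anywhere.

\begin{lemma}\label{lem:comp}
Assume that $\min(v,\psi)$ is majorized by a potential. If $s\ge0$ is superharmonic and $s\ge t\psi$ on $E_t$, then $v\le s$ on $M\setminus E_t$.
\end{lemma}

\begin{proof}
On the open set $D=M\setminus E_t$, the function $v-s$ is subharmonic and $v<t\psi$. As $s$ is lower semicontinuous, we have at each $x\in\partial D\subset E_t$
$$
\limsup_{D\ni y\to x}\,(v-s)(y)\le t\psi(x)-s(x)\le0.
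$$
The function equal to $(v-s)^+$ on $D$ and to $0$ on $E_t$ is therefore subharmonic on $M$. It is at most $\min(v,t\psi)\le\max(1,t)\min(v,\psi)$. It is thus a minorant of a potential, and it vanishes.
\end{proof}

\begin{lemma}\label{lem:count}
We have
$$
\limsup_{t\to\infty}\ t\sum_{i\in I_t}\nu(B_i^*)\le C\limsup_{t\to\infty}\ t\,\nu(v>t\psi),
$$
where $C$ depends only on $K$ and on the constants of slow variation.
\end{lemma}

\begin{proof}
Let $f=v/\psi$, and suppose that $\tau\nu(f>\tau)\le\Lambda$ for all large $\tau$. For such $\tau$,
$$
\int_{\{f>\tau\}}f^{1/2}\d\nu=\tau^{1/2}\nu(f>\tau)+\int_\tau^\infty\nu(f>r)\frac{\mathrm{d}r}{2\sqrt r}\le2\Lambda\tau^{-1/2}.
$$
By Lemma \ref{lem:cover}(iii) and slow variation, there is $c>0$ such that
$$
2c\sqrt t\,\nu(B_i^*)\le\int_{B_i^*}f^{1/2}\d\nu
$$
for $t$ large and $i\in I_t$. The set $\{f\le c^2t\}$ contributes at most $c\sqrt t\,\nu(B_i^*)$ to this integral. Summing over $i$, we obtain
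$$
c\sqrt t\sum_{i\in I_t}\nu(B_i^*)\le K\int_{\{f>c^2t\}}f^{1/2}\d\nu\le\frac{2K\Lambda}{c\sqrt t},
$$
which is the claim.
\end{proof}

We can now build the majorant.

\begin{theorem}\label{th:maj}
If $\min(v,\psi)$ is majorized by a potential, then
$$
\int h_v\d\sigma\le C\limsup_{t\to\infty}\ t\,\nu(v>t\psi),
$$
where $C$ depends only on $K$ and on the constants of slow variation. In particular, $v$ has a harmonic majorant whenever the right-hand side is finite.
\end{theorem}

\begin{proof}
Let $\Lambda<\infty$ be the upper limit, and define
$$
s_t=Kt\sum_{i\in I_t}\bigl(\sup\nolimits_{B_i}\psi\bigr)\,G\ffi_i .
$$
By \eqref{eq:m} and $\ffi_i\le V$, we have $\int s_t\d\sigma\le Ct\sum_{i\in I_t}\nu(B_i^*)$ for large $t$. Lemma \ref{lem:count} gives
\begin{equation}\label{eq:st}
\limsup_{t\to\infty}\int s_t\d\sigma\le C\Lambda .
\end{equation}
For large $t$, the function $s_t$ is thus not identically infinite, so it is superharmonic. By Lemma \ref{lem:cover}(ii), $s_t\ge t\psi$ on $E_t$. Hence $v\le s_t$ outside $E_t$, by Lemma \ref{lem:comp}.

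Let $D$ be a relatively compact domain with $\sigma(D)>0$. For large $t$, it meets no $B_i^*$ with $i\in I_t$. Then $s_t$ is harmonic on $D$ and majorizes $v$ there. By \eqref{eq:st} and Harnack's inequality, these functions are locally uniformly bounded on $D$. A diagonal argument provides $t_j\to\infty$ such that $s_{t_j}$ converges locally uniformly on $M$ to a harmonic function $h\ge v$. Fatou's lemma gives $\int h\d\sigma\le C\Lambda$.
\end{proof}

\section{Poisson integrals on manifolds and domains}\label{sec:riem}

Throughout this section we are in case (R).

\subsection{Sj\"ogren's theorem and Hardy's inequality}

Let $\sigma$ be a probability measure with a smooth compactly supported density, and put
$$
g=G\sigma,\qquad\mathrm{d}\nu=g^2\varrho^{-2}\d x .
$$
In a bounded smooth domain with $\varrho=\delta$, the function $g$ is comparable to $\delta$, so that $\nu$ is comparable to Lebesgue measure. Let us call a subharmonic function \emph{representable} if it is the difference of a function in $h^1$ and a potential. By the Riesz decomposition, this amounts to having a non-negative harmonic majorant.

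\begin{theorem}\label{th:main}
Every subharmonic function $u$ satisfies
\begin{equation}\label{eq:suff}
\int h_{u^+}\d\sigma\le C_n\limsup_{t\to\infty}\ t\,\nu(u>tg).
\end{equation}
In particular, $u$ is representable if $u^+/g\in L^{1,\infty}(\nu)$. Moreover, the following are equivalent:
\begin{enumerate}
\item[(i)] a subharmonic function $u$ is representable if and only if $u/g\in L^{1,\infty}(\nu)$;
\item[(ii)] there is $A$ such that $\int\ffi^2\varrho^{-2}\d x\le A\int|\nabla\ffi|^2\d x$ for all $\ffi\in C_c^\infty(M)$.
\end{enumerate}
When they hold, every non-negative subharmonic function $v$ satisfies
\begin{equation}\label{eq:equiv}
A^{-1}\norm{v/g}_{L^{1,\infty}(\nu)}\le\int h_v\d\sigma\le C_n\norm{v/g}_{L^{1,\infty}(\nu)}.
\end{equation}
\end{theorem}

\begin{proof}
The function $g$ is a slowly varying potential, and \eqref{eq:m} holds with $m=g$ because $G$ is symmetric. So \eqref{eq:suff} is Theorem \ref{th:maj} with $\psi=g$.

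\smallskip
(ii)$\Rightarrow$(i). Let $s\ge0$ be superharmonic and $t>0$. The function $w=\min(s/t,g)$ is a potential, say $w=G\mu$, and
$$
\int w\d\mu\le\int g\d\mu=\int w\d\sigma\le\frac1t\int s\d\sigma<\infty .
$$
Hardy's inequality extends to $w$ by Fatou's lemma. As $w=g$ on $\{s>tg\}$, we get from \eqref{eq:energy}
\begin{equation}\label{eq:weak}
\nu(s>tg)\le\int w^2\varrho^{-2}\d x\le A\int|\nabla w|^2\d x\le\frac At\int s\d\sigma .
\end{equation}
If $u$ is representable, then $|u|$ has a superharmonic majorant, so $u/g\in L^{1,\infty}(\nu)$. Taking $s=h_v$ in \eqref{eq:weak} gives the first inequality in \eqref{eq:equiv}. The second follows from \eqref{eq:suff}.

\smallskip
(i)$\Rightarrow$(ii). If $s$ is a potential, then $-s$ is representable, so $s/g\in L^{1,\infty}(\nu)$. It follows that there is $A'$ such that
$$
\norm{s/g}_{L^{1,\infty}(\nu)}\le A'\int s\d\sigma\qquad\text{for all potentials }s.
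$$
Indeed, otherwise there are potentials $s_j$ with $\int s_j\d\sigma=1$ and $\norm{s_j/g}_{L^{1,\infty}(\nu)}\ge4^j$, and the potential $\sum2^{-j}s_j$ contradicts (i).

Let $F$ be compact, and let $\chi$ be a compactly supported Lipschitz function equal to $1$ on $F$. The balayage of $g$ on $F$ is a potential $s=G\mu\le g$, with $\mu$ carried by $F$ and $s=g$ almost everywhere on $F$. By \eqref{eq:energy},
$$
\norm{\nabla s}_2^2\le\int g\d\mu=\int g\chi\d\mu\le\norm{\nabla s}_2\norm{\nabla(g\chi)}_2 .
$$
Hence $\int s\d\sigma=\int g\d\mu\le\norm{\nabla(g\chi)}_2^2$. Integrating by parts, we conclude that
\begin{equation}\label{eq:cap}
\frac{\nu(F)}{A'}\le\int|\nabla(g\chi)|^2\d x=\int g^2|\nabla\chi|^2\d x+\int\chi^2g\d\sigma .
\end{equation}
Now let $\ffi\in C_c^\infty(M)$ and $f=\ffi/g$. For $j\in\mathbb Z$, apply \eqref{eq:cap} to $F_j=\{|f|\ge2^j\}$ and $\chi_j=\min\bigl(1,(2^{1-j}|f|-1)^+\bigr)$. Since
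$$
f^2\le3\sum_j4^j\mathbf 1_{F_j},\qquad\sum_j4^j|\nabla\chi_j|^2\le4|\nabla f|^2,\qquad\sum_j4^j\chi_j^2\le\frac{16}3f^2,
$$
we obtain
$$
\int\ffi^2\varrho^{-2}\d x=\int f^2\d\nu\le16A'\Bigl(\int g^2|\nabla f|^2\d x+\int f^2g\d\sigma\Bigr).
$$
The right-hand side is $16A'\int|\nabla\ffi|^2\d x$.
\end{proof}

Known criteria for Hardy's inequality now give the following.

\begin{corollary}\label{cor:examples}
Property {\rm(i)} of Theorem \ref{th:main} holds:
\begin{enumerate}
\item[(a)] with $\varrho=\delta$, in every domain $\Omega\subsetneq\R^n$ whose complement satisfies the capacity density condition, and in no other domain when $n=2$;
\item[(b)] with $\varrho$ constant, on a complete manifold with Ricci curvature bounded below, if and only if the bottom of the spectrum of $-\Delta$ is positive;
\item[(c)] with $\varrho$ constant, on a normal Riemannian covering of a closed manifold, if and only if the deck group is non-amenable.
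\end{enumerate}
\end{corollary}

\begin{proof}
The capacity density condition asks that the capacity of $\overline{B(z,r)}\setminus\Omega$ relative to $B(z,2r)$ be at least $cr^{n-2}$, for all $z\in\partial\Omega$ and $r>0$. By \cite{An}, it implies Hardy's inequality and is equivalent to it in the plane. In case (b), Hardy's inequality is the spectral gap. For coverings, the gap is equivalent to non-amenability \cite{Br}.
\end{proof}

\begin{remark}
Taking $v=|u|^p$ in \eqref{eq:equiv} characterizes $h^p$ for $1\le p<\infty$. If $f$ is holomorphic on a domain of $\C^n$, the choices $v=|f|^p$ and $v=\log^+|f|$ characterize $H^p$, $p>0$, and the Nevanlinna class, both defined by harmonic majorants. Note also that the proof of (i)$\Rightarrow$(ii) uses potentials. We do not claim that the characterization of $h^1$ alone implies Hardy's inequality.
\end{remark}

\subsection{Exact formulas for the Hardy norms}

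Let $g_o$ be the Green function with pole $o$, so that $-\Delta g_o$ is the Dirac mass at $o$. The function $|\nabla g_o|^2/4g_o^2$ is always a Hardy weight (see \cite{DFP}). This suggests using the measure
$$
\mathrm{d}\nu_o=|\nabla g_o|^2\d x .
$$
We start with an identity valid on every manifold with a Green function. It is in the spirit of the energy estimates for truncations in \cite{BB}.

\begin{theorem}\label{th:id}
Let $v\ge0$ be subharmonic and locally Lipschitz. For every $t>0$,
\begin{equation}\label{eq:id}
t\,\nu_o(v>tg_o)+\frac1t\int_{\{v\le tg_o\}}|\nabla v|^2\d x=v(o)+\int\Bigl(g_o-\frac vt\Bigr)^+\mathrm{d}(\Delta v).
\end{equation}
This quantity increases to $h_v(o)\in[0,\infty]$ as $t\to\infty$. If $v$ is harmonic, it equals $v(o)$ for all $t$.
\end{theorem}

\begin{proof}
The last two statements follow from \eqref{eq:id} and the Riesz formula $h_v(o)=v(o)+\int g_o\d(\Delta v)$. By homogeneity we may take $t=1$. The left-hand side of \eqref{eq:id} is then $\norm{\nabla w}_2^2$, where $w=\min(v,g_o)$. Call the right-hand side $I$.

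Let $D\ni o$ run through an exhaustion of $M$ by smooth relatively compact domains. Let $g_D$ be the Green function of $D$ with pole $o$, extended by $0$, and let $\omega_D$ be the harmonic measure at $o$. Put
$$
\xi=(g_D-v)^+,\qquad w_D=\min(v,g_D)=g_D-\xi,\qquad I_D=v(o)+\int\xi\d(\Delta v).
$$
Then $I_D$ increases to $I$. For every locally Lipschitz $F$, we have
$$
\int\nabla F\cdot\nabla g_D\d x=F(o)-\int F\d\omega_D,\qquad\int\nabla v\cdot\nabla\xi\d x=-\int\xi\d(\Delta v).
$$
The first equality is Green's formula. The second holds for $\min(\xi,j)$ and passes to the limit because $\nabla\xi\in L^1$; in particular $I_D<\infty$.

On the open set $\{\xi>0\}$ we have $w=w_D=v$, while $\nabla\xi=0$ almost everywhere outside it. Consequently
$$
\norm{\nabla w_D}_2^2=I_D,\qquad\int\nabla w\cdot\nabla w_D\d x=I_D-\int w\d\omega_D .
$$
As $w_D\to w$ locally uniformly, the first relation gives $\norm{\nabla w}_2^2\le I$. As $g_o$ is a potential, $0\le\int w\d\omega_D\le\int g_o\d\omega_D\to0$. The second relation therefore gives $I_D\le\norm{\nabla w}_2I_D^{1/2}+o(1)$, whence $I\le\norm{\nabla w}_2^2$.
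\end{proof}

Above the exponent $1$, the first term of \eqref{eq:id} alone recovers the norm. Weak-type formulas of this kind for families of operators on $\R^n$ can be found in \cite{DM}.

\begin{theorem}\label{th:iso}
Assume that $g_o$ vanishes at infinity. Let $v\ge0$ be continuous, with $v^\theta$ subharmonic for some $\theta\in(0,1)$. Then, in $[0,\infty]$,
$$
h_v(o)=\norm{v/g_o}_{L^{1,\infty}(\nu_o)}.
$$
This applies to $v=|u|^p$ for $u$ harmonic and $1<p<\infty$, and to $v=|f|^p$ for $f$ holomorphic on a domain of $\C^n$ and $0<p<\infty$.
\end{theorem}

\begin{proof}
Call the right-hand side $\Lambda$. If $h_v$ is finite, Theorem \ref{th:id} applied to $h_v$ gives $\Lambda\le h_v(o)$. It remains to prove the reverse inequality when $\Lambda<\infty$.

If $r$ is a regular value of $g_o$, then $\{g_o>r\}$ is a smooth relatively compact domain. Its harmonic measure $\omega_r$ at $o$ has density $|\nabla g_o|$ with respect to surface measure. The coarea formula thus reads
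$$
\nu_o=\int_0^\infty\omega_r\d r .
$$
The set $\{r<g_o<2r\}$ has $\nu_o$-measure $r$, and its part where $v>\tau$ has measure at most $2r\Lambda/\tau$. Fixing $\beta\in(\theta,1)$, we deduce that
$$
\frac1r\int_r^{2r}\!\!\int v^\beta\d\omega_{r'}\d r'\le\frac{(2\Lambda)^\beta}{1-\beta}.
$$
Since $v^\beta$ is subharmonic, $\int v^\beta\d\omega_r$ is monotone in $r$, and is therefore bounded.

Let $Z_r$ be the value of $v^\theta$ at the point where Brownian motion started at $o$ first leaves $\{g_o>r\}$. As $r$ decreases to $0$ through regular values, $(Z_r)$ is a submartingale bounded in $L^{\beta/\theta}$. It converges in $L^1$ to a variable $Z$ that closes it. Jensen's inequality gives
$$
h_v(o)=\sup_r\int v\d\omega_r=\sup_r\mathbf E\,Z_r^{1/\theta}\le\mathbf E\,Z^{1/\theta}.
$$
On the other hand, for every $t>0$,
$$
\Lambda\ge t\,\nu_o(v>tg_o)=t\int_0^\infty\omega_r(v>tr)\d r=\int_0^\infty\mathbf P\bigl(Z_{\tau/t}^{1/\theta}>\tau\bigr)\d\tau .
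$$
Letting $t\to\infty$ along a sequence, we get $\Lambda\ge\mathbf E\,Z^{1/\theta}$ from Fatou's lemma.
\end{proof}

\begin{remark}
For a bounded domain, the hypothesis on $g_o$ is regularity for the Dirichlet problem. It cannot be dropped. In the punctured disc, $v=\log^2|z|$ has no harmonic majorant, although $v/g_o\in L^{1,\infty}(\nu_o)$. The restriction $\theta<1$ is also needed: for the Poisson integral of a point mass in the disc, the second term of \eqref{eq:id} is bounded away from $0$.
\end{remark}

\section{Global characterizations of Poisson integrals on Lie groups}\label{sec:lie}

From now on we are in case (L).

\subsection{Coercive operators}

As $\LL$ need not be symmetric, the energy argument is no longer available. We replace the Green function by an eigenfunction.

\begin{lemma}\label{lem:psi}
If $\psi>0$ and $\LL\psi=-\epsilon\psi$ with $\epsilon>0$, then $\psi$ is a slowly varying potential.
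\end{lemma}

\begin{proof}
The functions $\psi_x=\psi(x\,\cdot)/\psi(x)$ solve the same equation and equal $1$ at $e$. The quotients $\psi_x/\psi$ solve a fixed H\"ormander equation without zero-order term. By Harnack's inequality and hypoellipticity, the family $(\psi_x)$ is relatively compact in $C^\infty(M)$. In particular, $\psi$ is slowly varying.

Let $h\ge0$ be the greatest harmonic minorant of $\psi$, and $c=\sup h/\psi$. Choose $x_j$ with $h(x_j)/\psi(x_j)\to c$. A subsequence of $c\psi_{x_j}-h(x_j\,\cdot)/\psi(x_j)$ converges in $C^\infty(M)$ to a function $F\ge0$ with $F(e)=0$ and $\LL F(e)=-\epsilon c$. Since $\LL F\ge0$ at a minimum, $c=0$.
\end{proof}

Suppose that $\sigma$ has a smooth compactly supported density. Then \eqref{eq:m} defines a smooth positive solution of $\LL^*m=-\sigma$, where $\LL^*=\sum Y_j^2-Y$. Harnack's inequality for $\LL^*$ shows that $m$ is slowly varying. The next theorem thus applies to every such $\sigma$.

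\begin{theorem}\label{th:lie}
Let $\psi>0$ satisfy $\LL\psi=-\epsilon\psi$ with $\epsilon>0$. Let $\sigma$ and $m$ be as in Section \ref{sec:maj}, and $\mathrm{d}\nu=\psi\,m\d x$. For every continuous subharmonic function $v\ge0$,
$$
\epsilon\,\norm{v/\psi}_{L^{1,\infty}(\nu)}\le\int h_v\d\sigma\le C\norm{v/\psi}_{L^{1,\infty}(\nu)},
$$
with $C$ as in Theorem \ref{th:maj}. In particular, if $\sigma$ has compact support and $1\le p<\infty$, a harmonic function $u$ is in $h^p$ if and only if $|u|^p/\psi\in L^{1,\infty}(\nu)$.
\end{theorem}

\begin{proof}
The second inequality follows from Theorem \ref{th:maj} and Lemma \ref{lem:psi}.

For the first, we may assume that $h_v$ is finite. Put $w=\min(h_v/t,\psi)$ and $U=\{h_v>t\psi\}$. Take $\ffi\in C_c^\infty(U)$ with $0\le\ffi\le\epsilon\psi$. On $U$, we have $\LL(w-G\ffi)=\ffi-\epsilon\psi\le0$. Outside the support of $\ffi$, the function $w$ is superharmonic and $G\ffi$ is harmonic. Hence $G\ffi-w$ is a subharmonic minorant of the potential $G\ffi$, so that $G\ffi\le w$. By \eqref{eq:m},
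$$
\int\ffi\,m\d x\le\int w\d\sigma\le\frac1t\int h_v\d\sigma .
$$
It remains to let $\ffi$ increase to $\epsilon\psi\mathbf 1_U$ and to note that $\{v>t\psi\}\subset U$.
\end{proof}

\begin{remark}
Coercivity is automatic on non-amenable groups. It also holds if $\LL y\ne0$ for some continuous homomorphism $y:M\to\R$, since an exponential of $y$ can then serve as $\psi$. In the remaining case, the group is amenable, the diffusion is centred, and bounded harmonic functions are constant; see \cite{Gu,Ra}. Theorem \ref{th:lie} therefore covers every case in which the Poisson boundary is non-trivial.
\end{remark}

\subsection{Solvable extensions of arbitrary rank}

Let $\fS=\fN\rtimes\R^r$, where $\fN$ is a simply connected nilpotent group with Haar measure $\mathrm{d}\lambda$, and $\R^r$ acts diagonally on its Lie algebra. We write $(\eta,y)$ for $\eta\exp y$. A right Haar measure is $\mathrm{d}\lambda\d y$. In suitable linear coordinates, $\LL$ acts on functions of $y$ as $\Delta_y+b\cdot\nabla_y$. We assume that conjugation by $\exp(\tau b)$ contracts $\fN$ as $\tau\to+\infty$.

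By \cite{Ra,DH}, there is a smooth probability density $\P$ on $\fN$ with the following property. If $\P_y$ is its image under conjugation by $\exp y$, and
$$
P[\mu](\eta,y)=\int_\fN\P_y(\eta^{-1}\xi)\d\mu(\xi),
$$
then the bounded harmonic functions are exactly the $P[f]$ with $f\in L^\infty(\fN)$. The Poisson integrals of finite measures and of $L^p$ functions are harmonic as well. For $z\in\R^r$, put
$$
w(y)=(1+|y|)^{\frac{1-r}2}e^{\frac12(b\cdot y-|b||y|)},\qquad\mathrm{d}\nu_z=e^{-b\cdot y/2}\,w(y-z)\d\lambda\d y .
$$

\begin{theorem}\label{th:na}
Let $u$ be harmonic on $\fS$ and $1\le p<\infty$. The following are equivalent:
\begin{enumerate}
\item[(i)] $u$ is the Poisson integral of a finite measure if $p=1$, or of a function in $L^p(\fN)$ if $p>1$;
\item[(ii)] $\displaystyle\sup_{z\in\R^r}\bigl\|e^{b\cdot y/2}|u|^p\bigr\|_{L^{1,\infty}(\nu_z)}<\infty$.
\end{enumerate}
\end{theorem}

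\begin{proof}
The function $\psi=e^{-b\cdot y/2}$ satisfies $\LL\psi=-\frac14|b|^2\psi$. Fix a smooth probability density $\phi$ supported in the unit ball of $\R^r$, and let $\mathrm{d}\sigma_z=\phi(y-z)\d\lambda\d y$.

As $\lambda$ is right-invariant, the diffusion started from $\sigma_z$ has at each time the distribution $\lambda\otimes\pi$, where $\pi$ is the law of its projection on $\R^r$. Hence \eqref{eq:m} holds for $\sigma_z$, with $m$ the convolution of $\phi(\cdot-z)$ and of the Green density of $\Delta_y+b\cdot\nabla_y$ started at $0$. That density is $e^{b\cdot y/2}$ times the Bessel kernel of $(\frac14|b|^2-\Delta_y)^{-1}$. It follows that $m$ is comparable to $w(y-z)$, and is slowly varying, uniformly in $z$. With $v=|u|^p$, Theorem \ref{th:lie} shows that (ii) is equivalent to
\begin{equation}\label{eq:supz}
\sup_z\int h_v\d\sigma_z<\infty .
\end{equation}

If (i) holds, Jensen's inequality gives $v\le P[\mu]$ for a finite positive measure $\mu$. As $\int P[\mu](\eta,y)\d\lambda(\eta)=\mu(\fN)$ for all $y$, we get \eqref{eq:supz}.

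Conversely, assume \eqref{eq:supz}. By Harnack's inequality and left invariance, $h_v(\eta,z)\le Ch_v(\eta,y)$ for $|y-z|\le1$. Thus $\sup_z\norm{u(\cdot,z)}_{L^p(\fN)}<\infty$. Choose $\tau_j\to\infty$ such that $u(\cdot,\tau_jb)$ has a weak-$*$ limit $\mu$. This limit is a finite measure if $p=1$ and an $L^p$ function otherwise.

For $\ffi\in C_c^\infty(\fN)$, the left convolution $\ffi*u$ in the variable $\eta$ is bounded and harmonic. So $\ffi*u=P[f]$ for some $f\in L^\infty(\fN)$. Since $\P_{\tau_jb}$ is an approximate identity, $f=\ffi*\mu$. Hence $\ffi*u=\ffi*P[\mu]$ for all $\ffi$, and $u=P[\mu]$.
\end{proof}

\subsection{One-dimensional extensions of homogeneous groups}

We now take $r=1$ and use the notation of \cite{DDJP}. Thus $a=e^{-y}$ acts by dilations $\delta_a$, and $\LL$ acts on functions of $a$ as $(a\partial_a)^2-\Gamma a\partial_a$ with $\Gamma>0$. We choose a subadditive homogeneous norm on $\fN$ \cite{HS} and normalize $\lambda$ so that balls of radius $a$ have measure $a^Q$. By \cite{BDH},
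\begin{equation}\label{eq:bdh}
C^{-1}(1+|\eta|)^{-Q-\Gamma}\le\P(\eta)\le C(1+|\eta|)^{-Q-\Gamma}.
\end{equation}
For $\gamma>0$, let $\mathrm{d}\nu^\gamma=a^{\gamma-1}\d\lambda\d a$.

\begin{theorem}\label{th:rank1}
Let $\gamma>0$, $1\le p<\infty$, and let $u$ be harmonic on $\fS$. Then $u$ satisfies {\rm(i)} of Theorem \ref{th:na} if and only if $a^{-\gamma}|u|^p\in L^{1,\infty}(\nu^\gamma)$.
\end{theorem}

For $\gamma=1\le\Gamma$, the necessity is \cite[Proposition 5.2]{DDJP}. We give a short proof for all parameters, using Vitali's lemma as in \cite{BVY}.

\begin{proof}
Let $v=|u|^p$, and suppose that $f=a^{-\gamma}v$ has weak-$L^1$ norm $\Lambda<\infty$. Kolmogorov's inequality gives
$$
\int_{B_i^*}f^{1/2}\d\nu^\gamma\le2\bigl(\Lambda\,\nu^\gamma(B_i^*)\bigr)^{1/2}.
$$
If $(\eta,a)\in B_i$, then $\nu^\gamma(B_i^*)$ is comparable to $a^{Q+\gamma}$. Lemma \ref{lem:cover}(iii) thus yields $v\le Ca^{-Q}$. With $\gamma'=\min(\gamma,\Gamma/2)$, we get $\min(v,a^\gamma)\le Ca^{\gamma'}$, and $a^{\gamma'}$ is a potential by Lemma \ref{lem:psi}. We may therefore apply Theorem \ref{th:maj} with $\psi=a^\gamma$ and $\sigma=\sigma_z$. Since $w\le1$, this gives \eqref{eq:supz}, which implies (i).

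For the converse, it is enough to consider $P[\mu]$ with $\mu$ finite and positive. Let
$$
A_t=\{(\eta,a):\ \mu(B(\eta,a))>ta^{Q+\gamma}\}.
$$
The radii occurring here are bounded. By Vitali's lemma, there are disjoint balls $B(\eta_l,a_l)$ with $(\eta_l,a_l)\in A_t$ such that the sets $B(\eta_l,3a_l)\times(0,2a_l]$ cover $A_t$. Hence
$$
\nu^\gamma(A_t)\le C\sum_la_l^{Q+\gamma}\le C\mu(\fN)/t .
$$
By \eqref{eq:bdh},
\begin{equation}\label{eq:dyadic}
P[\mu](\eta,a)\le C\sum_{j\ge0}2^{-j\Gamma}(2^ja)^{-Q}\mu(B(\eta,2^ja)).
\end{equation}
So if $P[\mu](\eta,a)>ta^\gamma$, then $(\eta,2^ja)\in A_{t_j}$ for some $j\ge0$, where $t_j=c\,2^{j(\Gamma/2-\gamma)}t$. We conclude that
$$
\nu^\gamma(P[\mu]>ta^\gamma)\le\sum_j2^{-j\gamma}\nu^\gamma(A_{t_j})\le\frac{C\mu(\fN)}t\sum_j2^{-j\Gamma/2},
$$
as required.
\end{proof}

Our last result explains what the weak-$L^1$ condition measures when the boundary data are singular.

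\begin{theorem}\label{th:dim}
Let $\mu$ be a finite positive measure with compact support in $\fN$. Assume that the local dimension
$$
d(\xi)=\lim_{a\to0}\frac{\log\mu(B(\xi,a))}{\log a}
$$
exists $\mu$-almost everywhere. Then, for every $\gamma>0$,
$$
\lim_{T\to\infty}\frac1{\log T}\int_1^T\nu^\gamma(P[\mu]>ta^\gamma)\d t=\int_\fN\frac{\mathrm{d}\mu(\xi)}{\gamma+Q-d(\xi)}.
$$
\end{theorem}

\begin{proof}
Put $u=P[\mu]$ and $f=a^{-\gamma}u$. The integral in $t$ equals
$$
\int_{\{1<f\le T\}}f\d\nu^\gamma+T\nu^\gamma(f>T)-\nu^\gamma(f>1).
$$
By Theorem \ref{th:rank1}, this is $\iint_{\{1<f\le T\}}u\,a^{-1}\d\lambda\d a+O(1)$.

As $u\le Ca^{-Q}$, the condition $f>1$ forces $a\le a_0$ for some $a_0$. The range $a<T^{-1/\gamma}$ contributes $O(1)$. Indeed, if $\mu$ is carried by $\{|\xi|\le R\}$, we may use $u\le Ta^\gamma$ for $|\eta|\le2R$, and $u\le Ca^\Gamma|\eta|^{-Q-\Gamma}$ for $|\eta|>2R$.

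After the substitution $\eta=\xi\,\delta_a\zeta^{-1}$, what remains is
$$
\int_\fN\int_\fN J_T(\xi,\zeta)\,\P(\zeta)\d\lambda(\zeta)\d\mu(\xi),
\qquad
J_T=\int_{T^{-1/\gamma}}^{a_0}\mathbf 1_{\{1<f(\xi\delta_a\zeta^{-1},a)\le T\}}\frac{\mathrm{d}a}a .
$$
Recall that $0\le d\le Q$ $\mu$-almost everywhere. Fix such a point $\xi$, and fix $\zeta$. By \eqref{eq:bdh}, $u(\xi\delta_a\zeta^{-1},a)$ is comparable to $u(\xi,a)$, uniformly in $a$, and $u(\xi,a)\ge ca^{-Q}\mu(B(\xi,a))$. Together with \eqref{eq:dyadic}, this gives
$$
\lim_{a\to0}\frac{\log f(\xi\delta_a\zeta^{-1},a)}{\log(1/a)}=\gamma+Q-d(\xi)\ge\gamma .
$$
Hence $J_T/\log T\to1/(\gamma+Q-d(\xi))$. Since $J_T\le\gamma^{-1}\log T+C$, dominated convergence ends the proof.
\end{proof}

\end{document}
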